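# Stable finite-time blowup for the Navier–Stokes strain equation without advection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller introduced a family of models of the Navier–Stokes strain equation, depending on a parameter $\mu$. He proved global regularity for $\mu=0$ and blowup for $\mu=2/3$. He conjectured blowup for $\mu=1$, which is the strain equation with only the advection term removed. We prove this conjecture. More generally, one open set of smooth, compactly supported, axisymmetric, swirl-free, mirror-symmetric velocities blows up for every $\mu$ near $1$. We describe the singularity and show that its scaling changes at $\mu=1$, where the maximum vorticity is asymptotic to $\frac{\pi}{16}|\log(T-t)|/(T-t)$. We also extend global regularity for $\mu=0$ to dissipation $(-\Delta)^\gamma$ with $\gamma\ge1/4$.

## 1. Introduction

### Previous results

Let $u$ be a divergence-free field on $\mathbb R^3$, with strain $S=\nabla_{sym}u$ and vorticity $\omega=\nabla\times u$. Let $P_{st}$ be the orthogonal projection onto $L^2_{st}=\{\nabla_{sym}u: u\in\dot H^1,\ \nabla\cdot u=0\}$. Miller [6] introduced the family

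$$\partial_tS-\Delta S-\tfrac12P_{st}(\omega\otimes\omega)+\mu P_{st}\big(S^2+\tfrac34\,\omega\otimes\omega\big)=0. \tag{1.1}$$

Every member satisfies the Navier–Stokes enstrophy identity. For $\mu=1$, adding the advection term $P_{st}((u\cdot\nabla)S)$ gives the Navier–Stokes equation itself.

We use the local theory of [6, Theorem 1.4]. Each $S^0\in L^2_{st}$ has a unique maximal mild solution $S\in C([0,T);L^2_{st})\cap C((0,T);H^\infty)$, and $T\ge c\|S^0\|_{L^2}^{-4}$. In particular, if $T<\infty$ then $\|S(t)\|_{L^2}\to\infty$ as $t\to T$.

To my knowledge, the large-data problem was previously settled for two values of $\mu$.

* For $\mu=0$ all solutions are global [6, Theorem 1.2]. This follows from Miller's identity $\langle-\Delta S,\omega\otimes\omega\rangle=0$.
* For $\mu=2/3$ the equation is a gradient flow, and some solutions blow up [7].

Blowup for $\mu=1$ is Conjecture 1.7 of [6]. The closest result is Miller's blowup theorem for the *inviscid* vorticity equation without advection, which includes swirl-free solutions [8]. The recent blowup construction for the forced Navier–Stokes equation [9] retains advection and does not concern (1.1).

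### New results

For functions on $\mathbb R^5$, write $\langle y\rangle=(1+|y|^2)^{1/2}$ and

$$[h]_j=\max_{|\beta|=j}\sup_y\langle y\rangle^{7/4}|\partial^\beta h(y)|,\qquad \|h\|_k=\max_{j\le k}[h]_j .$$

The unweighted supremum norm is $\|\cdot\|_\infty$.

Let $\mathcal X$ be the space of divergence-free fields
$$u=u_r(r,x_3)e_r+u_3(r,x_3)e_3\in C_c^\infty(\mathbb R^3)$$
with $u_r$ even and $u_3$ odd in $x_3$. For such fields $\omega=\omega_\theta e_\theta$. We regard functions of $(r,x_3)$ as functions of $X=(X',x_3)\in\mathbb R^4\times\mathbb R$, with $r=|X'|$. We give $\mathcal X$ the norm $\|\omega_\theta/r\|_{20}$.

**Theorem 1.** *There are $\mu_0>0$ and a nonempty open set $\mathcal U\subset\mathcal X$ with the following property. If $|\mu-1|\le\mu_0$ and $u^0\in\mathcal U$, then the solution of (1.1) with $S^0=\nabla_{sym}u^0$ satisfies*
$$T\le3,\qquad \lim_{t\to T}\|S(t)\|_{L^2}=\infty .$$
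*Moreover, there are positive functions $\lambda(t)\asymp T-t$, $\ell_h(t)$ and $\ell_z(t)$ such that*
$$\sup_{x}\left|\lambda\,\mu\,\frac{u_r}{r}-\frac{2}{1+r^2/\ell_h^2+x_3^2/\ell_z^2}\right|\le C\,\frac{\ell_z}{\ell_h}\le\frac1{10}\qquad(0\le t<T). \tag{1.2}$$

**Theorem 2.** *For these solutions, the following hold as $\tau=T-t\to0$.*

*(a) If $\mu=1$, then*
$$\ell_z^2\sim\frac8{13}\,\tau|\log\tau|,\qquad \ell_h^2\sim\frac{\pi^2}{104}\,\tau|\log\tau|^3,\qquad \|\omega(t)\|_{\infty}\sim\frac{\pi}{16}\,\frac{|\log\tau|}{\tau}.$$

*(b) If $\mu>1$, then $\ell_z\asymp\ell_h\asymp\tau^{1/2}$ and $\|\omega(t)\|_\infty\asymp\tau^{-1}$.*

*(c) If $\mu<1$, then $\ell_z\asymp\ell_h\gtrsim\tau^{1/2-\sigma}$ for some $\sigma>0$, and $\|\omega(t)\|_\infty\asymp\tau^{-1}$.*

*The constants in (b) and (c) depend on $\mu$.*

Every datum in $\mathcal X$ gives a global smooth solution of the true Navier–Stokes equation [4, 10]. So on $\mathcal U$ it is precisely the advection of strain that prevents blowup.

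We also record a short strengthening of the regularity theorem of [6].

**Proposition 3.** *Let $\mu=0$, and replace $-\Delta$ in (1.1) by $(-\Delta)^\gamma$ with $\gamma\ge1/4$. Then every $S^0\in H^2\cap L^2_{st}$ has a unique global solution in $C([0,\infty);H^2)$.*

We do not compute $\mu_0$, and stability is proved only within $\mathcal X$. The other values of $\mu$ remain open.

### Method

In the swirl-free class, $a=\mu u_r/r$ solves $a_t=\Delta a+\frac12a^2$ on $\mathbb R^5$, up to nonlocal terms. These terms are small when the aspect ratio $\varepsilon=\ell_z/\ell_h$ is small and $|\mu-1|\lesssim\varepsilon^2$. They nevertheless drive the evolution of $\varepsilon$. We compute their leading part and show that the resulting planar system keeps $\varepsilon$ small.

The profile in (1.2) is that of the semilinear heat equation, studied by Bricmont–Kupiainen [2] and Merle–Zaag [5]. We fix the scales by vanishing conditions at the origin and obtain damping from a singular weight. This follows Hou–Nguyen–Wang [3], although we use supremum norms.

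Unless stated otherwise, constants in $\lesssim$ and $O(\cdot)$ in Sections 3–6 are absolute.

## 2. Reduction to a scalar equation

On $\mathbb R^5$ set $K=\partial_{x_3}(-\Delta)^{-1}$ and $R=I+\partial_{x_3}K$. The kernel of $K$ is odd and $O(|X|^{-4})$, so it lies in $L^1+L^2$. Hence $K$ maps $L^1\cap L^2$ to $L^2$, and $L^2\cap L^\infty$ to $L^\infty$.

**Lemma 4.** *Let $\mu\neq0$ and $u^0\in\mathcal X$. Put*
$$f=-\mu\,\omega_\theta/r,\qquad a=\mu\,u_r/r,\qquad \eta=(1-\mu)/\mu .$$
*Then $f\in C^1([0,T);H^m(\mathbb R^5))$ for all $m$, $f$ is odd in $x_3$, $a=Kf$, and*

$$f_t=\Delta f+af-\eta K(f^2), \tag{2.1}$$

$$a_t=\Delta a+\tfrac12a^2-\tfrac12R(a^2)+K(aRf)-\eta K^2(f^2). \tag{2.2}$$

*For every $\beta$ and $T'<T$, the function $\langle X\rangle^2\partial^\beta f$ is bounded on $\mathbb R^5\times[0,T']$. Finally,*

$$\tfrac{d}{dt}\|\omega\|_{L^2}^2\le2\|u_r/r\|_\infty\|\omega\|_{L^2}^2. \tag{2.3}$$

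*Proof.* Since $H^m(\mathbb R^3)$ is an algebra for $m\ge2$, Picard iteration in $H^m$ and uniqueness give $S\in C([0,T);H^m)$ for all $m$. Equation (1.1) is $O(3)$-invariant, so uniqueness also preserves the symmetries of $u^0$.

Let $\Sigma$ and $\zeta$ be the strain and curl of a divergence-free test field. Betchov's identity [1], [6, Proposition 1.1] states that $\langle S,\omega\otimes\omega\rangle=-\frac43\langle S^2,S\rangle$. Its first variation is
$$\langle\omega\otimes\omega,\Sigma\rangle+2\langle S\omega,\zeta\rangle=-4\langle S^2,\Sigma\rangle .$$
Also $\langle S,\Sigma\rangle=\frac12\langle\omega,\zeta\rangle$. Testing (1.1) against $\Sigma$ therefore gives

$$\langle\omega_t-\Delta\omega,\zeta\rangle=\mu\langle S\omega,\zeta\rangle+(1-\mu)\langle\omega\otimes\omega,\Sigma\rangle. \tag{2.4}$$

We have $Se_\theta=(u_r/r)e_\theta$, so the choice $\zeta=\omega$ gives (2.3).

Consider the map $\chi\mapsto-r\chi e_\theta$, from functions on $\mathbb R^5$ radial in $X'$ to azimuthal axisymmetric fields on $\mathbb R^3$. It multiplies $L^2$ inner products by $1/\pi$. It intertwines the two Laplacians, because both horizontal Fourier transforms reduce to the Hankel transform of order one. Hence it identifies the spaces $H^m$.

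If $\psi=(-\Delta)^{-1}\chi$, the velocity with curl $-r\chi e_\theta$ is

$$r\,\partial_{x_3}\psi\;e_r-(2\psi+r\partial_r\psi)\,e_3 . \tag{2.5}$$

Thus $a=Kf$, and $\Sigma e_\theta=(K\chi)e_\theta$ when $\zeta=-r\chi e_\theta$. After multiplication by $\pi\mu$, equation (2.4) becomes
$$\int_{\mathbb R^5}(f_t-\Delta f)\chi=\int_{\mathbb R^5} af\chi+\eta\int_{\mathbb R^5} f^2K\chi .$$
Since $K$ is antisymmetric, this is (2.1).

Next, $f=Rf-\partial_{x_3}a$ and $K\partial_{x_3}=R-I$. Therefore
$$K(af)=K(aRf)-\tfrac12(R-I)(a^2).$$
Applying $K$ to (2.1) gives (2.2).

For the decay, let $W_n=\min(\langle X\rangle^2,n)$. Then $W_n(X)\le2W_n(Y)+2|X-Y|^2$. So for $t\le T'$ the heat semigroup is bounded in the norm $\|W_n\,\cdot\,\|_\infty$, uniformly in $n$. The same inequality gives
$$\|W_nK(h_1h_2)\|_\infty\lesssim\|W_nh_1\|_\infty\|h_2\|_{L^2\cap L^\infty}+\|h_1h_2\|_{L^1\cap L^\infty}.$$
By Duhamel's formula, $N(t)=\max_{|\beta|\le m}\|W_n\partial^\beta f(t)\|_\infty$ satisfies $N(t)\le C+C\int_0^tN$ on $[0,T']$, with $C$ independent of $n$. Apply Grönwall's inequality and let $n\to\infty$. ∎

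## 3. The nonlocal terms at small aspect ratio

Write $y=(y',z)\in\mathbb R^4\times\mathbb R$, and let $\Delta'$ be the Laplacian in $y'$. For $0<\varepsilon\le1$ put
$$\Delta_\varepsilon=\partial_z^2+\varepsilon^2\Delta',\qquad K_\varepsilon=\partial_z(-\Delta_\varepsilon)^{-1},\qquad R_\varepsilon=I+\partial_zK_\varepsilon .$$
These operators commute with derivatives, and $\partial_zR_\varepsilon=-\varepsilon^2\Delta'K_\varepsilon$.

Let $\Lambda=(-\Delta')^{1/2}$. Let $P_d=e^{-d\Lambda}$ be the Poisson semigroup on $\mathbb R^4$, whose kernel is $\frac3{4\pi^2}\,d\,(d^2+|y'|^2)^{-5/2}$. Writing $h(z)=h(\cdot,z)$, we have

$$K_\varepsilon h(z)=\frac12\int_{\mathbb R}\operatorname{sgn}(z'-z)P_{\varepsilon|z-z'|}h(z')\,dz', \tag{3.1}$$

$$R_\varepsilon h(z)=\frac\varepsilon2\int_{\mathbb R}P_{\varepsilon|z-z'|}\Lambda h(z')\,dz', \tag{3.2}$$

$$-K_\varepsilon^2h(z)=\frac1{4\varepsilon}\int_{\mathbb R}M_{\varepsilon|z-z'|}h(z')\,dz',\qquad M_d=\int_d^\infty P_{\xi}\,d\xi-d\,P_d . \tag{3.3}$$

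Formulas (3.1) and (3.2) follow from the Green function $e^{-\varepsilon\Lambda|z|}/(2\varepsilon\Lambda)$. To obtain (3.3), compose (3.1) with itself and split according to whether the intermediate point lies between $z$ and $z'$.

The operator $P_d$ is a contraction on $L^\infty$. We also use the elementary bounds

$$\|\Lambda h\|_\infty\lesssim\|h\|_{C^2},\qquad\|(P_d-I)h\|_\infty\le d\|\Lambda h\|_\infty, \tag{3.4}$$

$$\|P_d-P_{d'}\|_{L^\infty\to L^\infty}\lesssim|\log(d/d')|, \tag{3.5}$$

$$P_d\big(\langle\cdot\rangle^{-7/4}\big)(y')\lesssim(1+d+|y'|)^{-7/4}. \tag{3.6}$$

For (3.5), note that $d\,\partial_d$ of the kernel is bounded by four times the kernel. For (3.6), note that $P_d|\cdot|^{-7/4}$ is at most $|y'|^{-7/4}$ by superharmonicity, and at most $Cd^{-7/4}$ by scaling.

The profiles are
$$\bar A=\frac2{1+|y|^2},\qquad \bar g=-\partial_z\bar A=\frac{4z}{(1+|y|^2)^2}.$$
Note that $[\bar g]_0\le2$. With $\mathcal D_0=\frac12y\cdot\nabla$, they satisfy

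$$\bar A+\mathcal D_0\bar A=\tfrac12\bar A^2,\qquad \tfrac32\bar g+\mathcal D_0\bar g=\bar A\bar g. \tag{3.7}$$

By (3.1), (3.2), (3.4) and $\int_0^\infty\langle z\rangle^{-7/4}dz\le\frac73$,

$$\|K_\varepsilon h\|_\infty\le\tfrac73[h]_0,\qquad K_\varepsilon\bar g=\bar A-R_\varepsilon\bar A,\qquad\|R_\varepsilon\bar A\|_{C^{20}}\lesssim\varepsilon. \tag{3.8}$$

Define

$$p=\frac{3\pi}2\,\varepsilon,\qquad w=\frac{\pi\eta}{12\,\varepsilon}. \tag{3.9}$$

**Lemma 5.** *Let $g=\bar g+v$ be odd in $z$, with $\|v\|_{20}\le\varepsilon^{1/8}$, and suppose $|w|\le3p$. Put $A=K_\varepsilon g$, $\alpha=A-\bar A$, and*
$$H=-\tfrac12R_\varepsilon(A^2)+K_\varepsilon(AR_\varepsilon g)-\eta K_\varepsilon^2(g^2).$$
*Then*

$$\|\alpha\|_{C^{20}}\lesssim\varepsilon^{1/8},\qquad\|R_\varepsilon g\|_\infty\lesssim\varepsilon,\qquad\|\eta K_\varepsilon(g^2)\|_{20}\lesssim\varepsilon^{1/4},\qquad\|H\|_{C^4}\lesssim\varepsilon. \tag{3.10}$$

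*Up to errors $O(\varepsilon^{13/12})$,*

$$H(0)=w-p,\qquad\partial_{y_1}^2H(0)=5p-3w,\qquad\partial_z^2H(0)=0. \tag{3.11}$$

*Proof.* The hypotheses give $\|g\|_{20}\lesssim1$ and $|\eta|\lesssim\varepsilon^2$. Since $\alpha=K_\varepsilon v-R_\varepsilon\bar A$, the bound on $\alpha$ follows from (3.8).

*Step 1: decay in $z$.* We claim that for $|\beta|\le6$,

$$|\partial^\beta A|\lesssim\langle z\rangle^{-3/4},\qquad|\partial^\beta R_\varepsilon g|\lesssim\varepsilon\langle z\rangle^{-3/4}\min(1,\varepsilon\langle z\rangle). \tag{3.12}$$

Let $h$ be odd in $z$ with $\|h\|_2\lesssim1$. For $z>0$,
$$K_\varepsilon h(z)=\frac12\int_0^\infty\big\{\operatorname{sgn}(z'-z)P_{\varepsilon|z-z'|}+P_{\varepsilon(z+z')}\big\}h(z')\,dz',$$
$$R_\varepsilon h(z)=\frac\varepsilon2\int_0^\infty\big\{P_{\varepsilon|z-z'|}-P_{\varepsilon(z+z')}\big\}\Lambda h(z')\,dz'.$$
Using (3.5) for $z'<z/2$, both operators in braces have norm $\lesssim\min(1,z'/z)$ on $L^\infty$. Moreover,
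$$\int_0^\infty\min(1,z'/z)\langle z'\rangle^{-7/4}dz'\lesssim\langle z\rangle^{-3/4}.$$
Hence $|K_\varepsilon h|+|\Delta'K_\varepsilon h|\lesssim\langle z\rangle^{-3/4}$ and $|R_\varepsilon h|\lesssim\varepsilon\langle z\rangle^{-3/4}$.

The function $R_\varepsilon h$ vanishes at $z=0$. Integrating $\partial_zR_\varepsilon h=-\varepsilon^2\Delta'K_\varepsilon h$ therefore also gives $|R_\varepsilon h|\lesssim\varepsilon^2\langle z\rangle^{1/4}$.

Taking $h=\partial^\beta g$ proves (3.12) whenever $|\beta|\le8$ and $\beta$ has even order in $z$. The odd orders follow by interpolation on unit $z$-intervals. In particular $\|R_\varepsilon g\|_\infty\lesssim\varepsilon$.

*Step 2: the term $K_\varepsilon(g^2)$.* For $|\beta|\le20$,

$$|\partial^\beta(g^2)|+\varepsilon^{-1/8}|\partial^\beta(g^2-\bar g^2)|\lesssim\langle y'\rangle^{-7/4}\langle z\rangle^{-7/4}. \tag{3.13}$$

By (3.1) and (3.6),
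$$|\partial^\beta K_\varepsilon(g^2)|\lesssim\int\langle z'\rangle^{-7/4}(1+\varepsilon|z-z'|+|y'|)^{-7/4}dz'\lesssim\min\big(\langle y'\rangle^{-7/4},\ \varepsilon^{-7/4}\langle z\rangle^{-7/4}\big).$$
Thus $\|K_\varepsilon(g^2)\|_{20}\lesssim\varepsilon^{-7/4}$. This gives the third bound in (3.10).

*Step 3: the three terms of $H$.* By (3.1) and (3.12),
$$\|K_\varepsilon(AR_\varepsilon g)\|_{C^4}\lesssim\varepsilon\int\langle z\rangle^{-3/2}\min(1,\varepsilon\langle z\rangle)\,dz\lesssim\varepsilon^{3/2}.$$

By (3.2), (3.4) and (3.12), $\|R_\varepsilon(A^2)\|_{C^4}\lesssim\varepsilon$. The derivatives of $A^2-\bar A^2=\alpha(A+\bar A)$ of order at most four are
$$\lesssim\langle z\rangle^{-3/4}\min\big(\varepsilon^{1/8},\langle z\rangle^{-3/4}\big),$$
and the integral of this bound over $z$ is $O(\varepsilon^{1/12})$. We also have

$$\int\min(1,\varepsilon|z|)\langle z\rangle^{-7/4}dz\lesssim\varepsilon^{3/4}. \tag{3.14}$$

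In (3.2) at $z=0$, first replace $A^2$ by $\bar A^2$. Then replace $P_{\varepsilon|z'|}$ by $I$, using (3.4) and (3.14). For $|\beta|\le2$ this gives
$$\partial^\beta R_\varepsilon(A^2)\big|_{z=0}=\frac\varepsilon2\,\Lambda\int\partial^\beta(\bar A^2)\,dz+O(\varepsilon^{13/12}).$$

If $|h|\le\langle y'\rangle^{-7/4}$, then (3.6) gives $\|M_dh\|_\infty\lesssim1$ and $\|(M_d-M_0)h\|_\infty\lesssim\min(1,d)$. Here $M_0=\Lambda^{-1}$. So (3.3), (3.13) and (3.14) give $\|\eta K_\varepsilon^2(g^2)\|_{C^4}\lesssim\varepsilon$ and, for $|\beta|\le2$,
$$-\eta\,\partial^\beta K_\varepsilon^2(g^2)\big|_{z=0}=\frac\eta{4\varepsilon}\,\Lambda^{-1}\int\partial^\beta(\bar g^2)\,dz+O(\varepsilon^{9/8}).$$

This completes the proof of (3.10). Both main terms above vanish if $\partial^\beta$ contains a $z$-derivative.

*Step 4: the constants.* Direct integration gives
$$\int\bar A^2\,dz=2\pi\langle y'\rangle^{-3},\qquad\int\bar g^2\,dz=\pi\langle y'\rangle^{-5}.$$
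The function $((1+d)^2+|y'|^2)^{-3/2}$ is bounded and harmonic in $(y',d)\in\mathbb R^4\times(0,\infty)$, so it equals $P_d\langle\cdot\rangle^{-3}$. Hence $\Lambda\langle y'\rangle^{-3}=3\langle y'\rangle^{-5}$.

Up to $O(\varepsilon^{13/12})$, the derivatives of $H$ at $0$ of order at most two therefore agree with those of
$$-\frac{3\pi\varepsilon}2\langle y'\rangle^{-5}+\frac{\pi\eta}{12\varepsilon}\langle y'\rangle^{-3}=-p\,\langle y'\rangle^{-5}+w\,\langle y'\rangle^{-3}.$$
This is (3.11). ∎

## 4. Rescaling and initial data

### The rescaled equations

Suppose that at $X=0$ we have

$$a>0,\qquad\partial_{X_1}^2a<0,\qquad\partial_{x_3}^2a<0. \tag{4.1}$$

Define positive $C^1$ functions $\lambda,\ell_h,\ell_z$ of $t$ by
$$a(0,t)=\frac2\lambda,\qquad\partial_{X_1}^2a(0,t)=-\frac4{\lambda\ell_h^2},\qquad\partial_{x_3}^2a(0,t)=-\frac4{\lambda\ell_z^2}.$$
Set
$$y=\Big(\frac{X'}{\ell_h},\frac{x_3}{\ell_z}\Big),\qquad s=\int_0^t\frac{dt'}\lambda,\qquad A=\lambda a,\qquad g=\lambda\ell_zf,\qquad\varepsilon=\frac{\ell_z}{\ell_h},\qquad\nu=\frac\lambda{\ell_z^2},$$
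and
$$c=-(\log\lambda)_s=-\lambda_t,\qquad c_h=-(\log\ell_h)_s,\qquad c_z=-(\log\ell_z)_s .$$
Let $\mathcal D=c_h\,y'\cdot\nabla_{y'}+c_z\,z\partial_z$. Then $A=K_\varepsilon g$. With $H$ as in Lemma 5, equations (2.1) and (2.2) become

$$g_s+\mathcal Dg+(c+c_z)g=\nu\Delta_\varepsilon g+Ag-\eta K_\varepsilon(g^2), \tag{4.2}$$

$$A_s+\mathcal DA+cA=\tfrac12A^2+G,\qquad G=\nu\Delta_\varepsilon A+H. \tag{4.3}$$

Put $v=g-\bar g$ and $\alpha=A-\bar A$. Since $2>7/4$, the decay in Lemma 4 shows that $v$ is continuous in time in the norm $\|\cdot\|_{20}$.

The function $A$ is radial in $y'$ and even in $z$. By construction $A(0)=2$ and $\nabla^2A(0)=-4I$. Hence

$$\partial^\beta\alpha(0,s)=0\qquad\text{for }|\beta|\le3. \tag{4.4}$$

Evaluating (4.3) and its second derivatives at $0$ gives

$$c=1+\tfrac12G(0),\qquad c_h=\tfrac12-\tfrac14G(0)-\tfrac18\partial_{y_1}^2G(0),\qquad c_z=\tfrac12-\tfrac14G(0)-\tfrac18\partial_z^2G(0). \tag{4.5}$$

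We use the parameters $p,w$ of (3.9), together with $q=8\nu$. The product
$$\kappa=pw=\pi^2\eta/8$$
is constant in time.

### The initial data

Let $\delta>0$ be a small absolute constant, to be fixed by the arguments below. Put $\mu_0=\delta^2/200$. Then $|\mu-1|\le\mu_0$ implies $|\kappa|\le\delta^2/100$. Set
$$\varepsilon_0=\frac{\delta}{3\pi},\qquad L_z=\frac{4}{\sqrt\delta},\qquad L_h=\frac{L_z}{\varepsilon_0}.$$
For $u^0\in\mathcal X$ let $g^0(y)=-L_z\,(\omega^0_\theta/r)(L_hy',L_zz)$. Define the open set
$$\mathcal U=\{u^0\in\mathcal X:\ \|g^0-\bar g\|_{20}<\delta\}.$$

To see that $\mathcal U$ is nonempty, let $\bar\psi=(-\Delta_{\varepsilon_0})^{-1}\bar g$. In this paragraph constants may depend on $\delta$. The kernel of $(-\Delta_{\varepsilon_0})^{-1}$ is $O(|y|^{-3})$. Also $\bar g=O(\langle y\rangle^{-3})$, and its derivatives are $O(\langle y\rangle^{-4})$. So $\bar\psi=O(\langle y\rangle^{-1})$, and its derivatives are $O(\langle y\rangle^{-2})$. Let $\chi\in C_c^\infty$ be radial and equal to $1$ on the unit ball, and put $\psi_n=\chi(\cdot/n)\bar\psi$. Then
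$$\|-\Delta_{\varepsilon_0}\psi_n-\bar g\|_{20}=O(n^{-5/4}).$$
For large $n$, the field (2.5) with $\psi=L_z\psi_n(X'/L_h,x_3/L_z)$ belongs to $\mathcal U$.

Now let $u^0\in\mathcal U$ and $|\mu-1|\le\mu_0$. By (3.8), $\|\mu K_{\varepsilon_0}g^0-\bar A\|_{C^2}\lesssim\delta$. So (4.1) holds at $t=0$, and $\lambda$, $\ell_h/L_h$, $\ell_z/L_z$ are all $1+O(\delta)$ there. Dilations by factors $1+O(\delta)$ change $\bar g$ by $O(\delta)$ in $\|\cdot\|_{20}$. Consequently, at $t=0$,

$$p,\,q=\tfrac\delta2\big(1+O(\delta)\big),\qquad|w|\le\tfrac\delta{40},\qquad\|v\|_{20}+\|\alpha\|_{C^4}\lesssim\varepsilon. \tag{4.6}$$

## 5. The bootstrap

Call the solution *admissible* at time $t$ if (4.1) holds and

$$\|v\|_{20}\le\varepsilon^{1/8}, \tag{5.1}$$

$$p\le\delta,\qquad q\le\tfrac98\delta,\qquad q\le4p,\qquad|w|\le3p,\qquad4q+5w\ge0. \tag{5.2}$$

By (4.6), all these inequalities are strict at $t=0$.

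**Proposition 6.** *Let $\delta$ be sufficiently small. Suppose that $t_1<T$ and that the solution is admissible on $[0,t_1]$. Then on $[0,t_1]$,*
$$\|\alpha\|_\infty\lesssim\varepsilon,\qquad\|v\|_{20}\lesssim\varepsilon^{1/4},$$
*and all the inequalities in (5.1) and (5.2) are strict.*

*Proof.* **Step 1: the parameter equations.** We have $\nu\lesssim\varepsilon\lesssim\delta$, and Lemma 5 applies. Thus $\|G\|_{C^4}\lesssim\varepsilon$, and (4.5) gives

$$|c-1|+|c_h-\tfrac12|+|c_z-\tfrac12|\lesssim\varepsilon. \tag{5.3}$$

In $C^2$ we have $\nu\Delta_\varepsilon A=\nu\partial_z^2\bar A+O(\varepsilon^{9/8})$. Also
$$\partial_z^2\bar A=-4+8|y'|^2+24z^2+O(|y|^4).$$
Together with (3.11), this gives, up to errors $O(p^{13/12})$,
$$G(0)=-\tfrac12q-p+w,\qquad\partial_{y_1}^2G(0)=2q+5p-3w,\qquad\partial_z^2G(0)=6q .$$
Since $(\log p)_s=c_h-c_z$ and $(\log q)_s=2c_z-c$, formula (4.5) yields

$$\begin{aligned}(\log p)_s&=\tfrac18(-5p+4q+3w)+O(p^{13/12}),\\ (\log q)_s&=p-q-w+O(p^{13/12}).\end{aligned} \tag{5.4}$$

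For small $\delta$, each error is at most $p/1000$ in absolute value, and $|(\log\varepsilon)_s|\le1/10$. The latter bound implies that for $b\ge1/4$ and $0\le\theta\le1$,

$$e^{-bs}\varepsilon(0)^\theta+\int_0^se^{-b(s-s')}\varepsilon(s')^\theta\,ds'\lesssim\varepsilon(s)^\theta. \tag{5.5}$$

**Step 2: the parameters are trapped.** Suppose there is a first time at which equality holds somewhere in (5.2). In each case, (5.4) shows that the relevant quantity is moving strictly into the allowed region at that time, which is impossible. Recall that $w=\kappa/p$ and $|\kappa|\le\delta^2/100$.

1. Suppose $p=\delta$. Then $q\le\frac98p$ and $|w|\le p/100$. So $-5p+4q+3w\le-0.47p$, and $p_s<0$.

2. Suppose $q=\frac98\delta$. Then $\delta/4\le p\le\delta$ and $|w|\le\delta/25$. So $p-q-w\le-\frac{\delta}{8}+\frac{\delta}{25}$, and $q_s<0$.

3. Suppose $q=4p$. The main term of $(\log(q/p))_s$ is $\frac18(13p-12q-11w)\le-p/4$. So $(q/p)_s<0$.

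4. Suppose $|w|=3p$. If $w=3p$, then $-5p+4q+3w\ge4p$. If $w=-3p$, then $4q\ge15p$, so $-5p+4q+3w\ge p$. In both cases $p_s>0$. Hence $|w|/p=|\kappa|/p^2$ has negative derivative.

5. Suppose $4q+5w=0$. Then $\kappa<0$. The main term of $(\log(pq))_s$ is $\frac18(3p-4q-5w)=\frac38p$. Hence $q/|w|=pq/|\kappa|$ has positive derivative.

Thus (5.2) holds strictly on $[0,t_1]$.

**Step 3: the bound on $\alpha$.** By (3.7) and (4.3),
$$\alpha_s+\mathcal D\alpha+\big(c-\bar A-\tfrac12\alpha\big)\alpha=F,\qquad F=G-(c-1)\bar A-(\mathcal D-\mathcal D_0)\bar A .$$
Step 1 gives $\|F\|_{C^4}\lesssim\varepsilon$. By (4.4), all derivatives of the left side of order at most three vanish at $y=0$. The same is therefore true of $F$. By Taylor's theorem and (4.6),
$$|F|\lesssim\varepsilon\,\phi,\qquad|\alpha(\cdot,0)|\lesssim\varepsilon(0)\,\phi,\qquad\text{where }\phi=\frac{|y|^4}{(1+|y|^2)^2}.$$
By (5.3),
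$$\mathcal D\log\phi=\frac{4(c_h|y'|^2+c_zz^2)}{|y|^2(1+|y|^2)}=\bar A+O(\varepsilon).$$
So for $y\ne0$ the quotient $\tilde\alpha=\alpha/\phi$ satisfies
$$\tilde\alpha_s+\mathcal D\tilde\alpha+\big(1+O(\varepsilon^{1/8})\big)\tilde\alpha=O(\varepsilon).$$
The damping coefficient is at least $1/2$. Integrate along the characteristics of $\partial_s+\mathcal D$, which preserve the set $y\ne0$, and use (5.5). This gives $\|\alpha\|_\infty\le\|\tilde\alpha\|_\infty\lesssim\varepsilon$.

Since $\|\alpha\|_{C^2}\lesssim1$, interpolation gives $\|\partial_z\alpha\|_\infty\lesssim\varepsilon^{1/2}$. As $v=R_\varepsilon g-\partial_z\alpha$, we obtain

$$\|v\|_\infty\lesssim\varepsilon^{1/2}. \tag{5.6}$$

**Step 4: the weighted bound on $v$.** We first record a comparison principle. Suppose that $h\to0$ as $|y|\to\infty$, locally uniformly in $s$, and that
$$h_s+\mathcal Dh+B(s)h-\nu\Delta_\varepsilon h=\Phi,\qquad B(s)\ge1+b,\quad b>0 .$$
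Then

$$[h(s)]_0\le e^{-bs}[h(0)]_0+\int_0^se^{-b(s-s')}[\Phi(s')]_0\,ds'. \tag{5.7}$$

Indeed, by (5.3),
$$(\mathcal D-\nu\Delta_\varepsilon)\langle y\rangle^{-7/4}\ge-\big(\tfrac78+C\delta\big)\langle y\rangle^{-7/4}\ge-\langle y\rangle^{-7/4}.$$
So $\langle y\rangle^{-7/4}$ times the right side of (5.7) is a supersolution for both $h$ and $-h$. The maximum principle applies because all these functions vanish at infinity.

By (3.7) and (4.2),

$$v_s+\mathcal Dv+(c+c_z)v-\nu\Delta_\varepsilon v=\bar Av+\alpha g+E, \tag{5.8}$$

where
$$E=\nu\Delta_\varepsilon\bar g-\big(c+c_z-\tfrac32\big)\bar g-(\mathcal D-\mathcal D_0)\bar g-\eta K_\varepsilon(g^2).$$
By (3.10) and (5.3), $\|E\|_{20}\lesssim\varepsilon^{1/4}$. Since $[\bar A]_0+[g]_0\lesssim1$, Step 3 and (5.6) give $[\bar Av+\alpha g]_0\lesssim\varepsilon^{1/2}$. Apply (5.7) with $b=1/4$, and then (5.5):

$$[v]_0\lesssim\varepsilon^{1/4}. \tag{5.9}$$

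**Step 5: the highest derivatives.** Apply $\partial^\beta$ to (5.8), with $\beta=(\beta',\beta_z)$ and $|\beta|=20$. The coefficient of $\partial^\beta v$ on the left is
$$B=c+c_z+c_h|\beta'|+c_z\beta_z\ge11 .$$
The right side of (5.8) equals
$$\bar Av+\bar g\,K_\varepsilon v+E',\qquad E'=E+\alpha v-\bar g\,R_\varepsilon\bar A .$$
By (3.8), (3.10) and (5.1), $\|E'\|_{20}\lesssim\varepsilon^{1/4}$. Leibniz's rule, (3.8), $\bar A\le2$ and $[\bar g]_0\le2$ give
$$[\bar Av+\bar gK_\varepsilon v]_{20}\le\big(2+\tfrac{14}3\big)[v]_{20}+C\|v\|_{19}\le8[v]_{20}+C'[v]_0 .$$
The last inequality is interpolation on unit cubes, on which the weight is comparable to a constant.

Now (5.7) with $b=10$, together with (5.9), gives
$$[v(s)]_{20}\le e^{-10s}[v(0)]_{20}+\int_0^se^{-10(s-s')}\big(8[v(s')]_{20}+C\varepsilon(s')^{1/4}\big)\,ds'.$$
By Grönwall's inequality, (4.6) and (5.5),
$$[v(s)]_{20}\le e^{-2s}[v(0)]_{20}+C\int_0^se^{-2(s-s')}\varepsilon(s')^{1/4}ds'\lesssim\varepsilon(s)^{1/4}.$$
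Interpolating with (5.9), we get $\|v\|_{20}\le C\varepsilon^{1/4}$. This is strictly less than $\varepsilon^{1/8}$ when $\delta$ is small. ∎

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Let $T^*$ be the supremum of those $t_1<T$ for which the solution is admissible on $[0,t_1]$. By (4.6) and continuity, $T^*>0$. On $[0,T^*)$ we have $\lambda_t=-c\le-1/2$. Hence $T^*\le2\lambda(0)\le3$.

Suppose that $T^*<T$. Then $a(0,t)$ is bounded on $[0,T^*]$, so $\lambda$ is bounded below and $s$ is bounded. By (5.3), $\lambda,\ell_h,\ell_z$ have finite positive limits at $T^*$. Thus (4.1) holds at $T^*$, and by continuity the solution is admissible there. By Proposition 6 the inequalities are strict, so admissibility persists beyond $T^*$. This is a contradiction.

Therefore $T=T^*\le3$, and $\|S(t)\|_{L^2}\to\infty$ by the local theory.

If the decreasing function $\lambda$ had a positive limit at $T$, then $\|a\|_\infty\lesssim1/\lambda$ would be bounded. By (2.3), $\|S\|_{L^2}^2=\frac12\|\omega\|_{L^2}^2$ would then be bounded too. So $\lambda\to0$, and
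$$\lambda(t)=\int_t^Tc\,dt'\asymp T-t .$$
Finally, (1.2) is the bound $\|\alpha\|_\infty\lesssim\varepsilon\lesssim\delta$. ∎

**Proof of Theorem 2.** Since $(\log\lambda)_s=-c$, we have $s\asymp|\log\tau|$ as $\tau\to0$. Also $\sup|y'||\bar g|=1/2$, so Proposition 6 gives

$$\|\omega\|_\infty=\frac{\sup|y'||g|}{\mu\lambda\varepsilon}=\frac{1+O(\varepsilon^{1/4})}{2\mu\lambda\varepsilon}. \tag{6.1}$$

*(a)* Here $w=0$. With $\rho=q/p$, the system (5.4) becomes
$$(1/p)_s=\tfrac58-\tfrac12\rho+O(p^{1/12}),\qquad(\log\rho)_s=p\,\Big\{\tfrac32\big(\tfrac{13}{12}-\rho\big)+O(p^{1/12})\Big\}.$$
Since $0<\rho\le4$, the first equation shows that $1/p$ grows at most linearly. So $\int_0^\infty p\,ds=\infty$. In the time variable $\int p\,ds$, the second equation then gives

$$\limsup_{s\to\infty}\big|\rho-\tfrac{13}{12}\big|\le C\limsup_{s\to\infty}p^{1/12}. \tag{6.2}$$

Now $\frac58-\frac{13}{24}=\frac1{12}$ and $p\le\delta$. For small $\delta$ it follows that $(1/p)_s\ge\frac1{24}$ for large $s$. Hence $p\to0$. By (6.2), $\rho\to\frac{13}{12}$, and so $(1/p)_s\to\frac1{12}$. Therefore
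$$p\sim\frac{12}s,\qquad q\sim\frac{13}s,\qquad\varepsilon\sim\frac8{\pi s},\qquad\nu\sim\frac{13}{8s}.$$
By (5.3), $c\to1$, so $\lambda\sim\tau$ and $s\sim|\log\tau|$. The three asymptotic formulas follow from $\ell_z^2=\lambda/\nu$, $\ell_h=\ell_z/\varepsilon$ and (6.1).

*(b) and (c).* Here $\kappa\ne0$, and constants may depend on $\mu$. By (5.2),
$$\sqrt{|\kappa|/3}\le p\le\delta .$$
Thus $\ell_z\asymp\ell_h$, and (6.1) gives $\|\omega\|_\infty\asymp\tau^{-1}$.

If $\mu>1$, then $w<0$, and (5.2) gives $|\kappa|/\delta\le q\le\frac98\delta$. Hence $\ell_z^2=8\lambda/q\asymp\tau$.

If $\mu<1$, then $w>0$, and (5.4) gives
$$\big(\log(p^2q)\big)_s=-\tfrac14(p+w)+O(p^{13/12})\le-\tfrac15\sqrt{\kappa/3}.$$
So $q$ decays exponentially in $s$, and $q\lesssim\tau^{2\sigma}$ for some $\sigma>0$. Hence $\ell_z^2=8\lambda/q\gtrsim\tau^{1-2\sigma}$. ∎

## 7. Proof of Proposition 3

The nonlinearity is a bounded quadratic map on $H^2(\mathbb R^3)$. So there is a unique local solution in $C_tH^2\cap L^2_tH^{2+\gamma}$, and it continues as long as $\|\omega\|_{H^2}$ stays bounded.

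Let $J=\nabla\times\omega$, and let $\mathbb P$ be the Leray projection. We have $\nabla\cdot(\omega\otimes\omega)=J\times\omega+\frac12\nabla|\omega|^2$. The analogue of (2.4) therefore gives
$$J_t+(-\Delta)^\gamma J+\mathbb P(J\times\omega)=0 .$$
Miller's identity is the cancellation $J\cdot(J\times\omega)=0$. It bounds $J$ in $L^\infty_tL^2\cap L^2_t\dot H^\gamma$. Next,
$$\tfrac d{dt}\|\omega\|_{L^2}^2\lesssim\|\omega\|_{L^3}^3\lesssim\|\omega\|_{L^2}^{3/2}\|J\|_{L^2}^{3/2},$$
so $\|\omega\|_{L^2}$ is bounded on bounded time intervals.

Finally, use $\partial_jJ\cdot(\partial_jJ\times\omega)=0$ and the embedding $H^{1/4}\subset L^{12/5}$:
$$\begin{aligned}\tfrac12\tfrac d{dt}\|\nabla J\|_{L^2}^2+\|\nabla J\|_{\dot H^\gamma}^2&=-\sum_j\langle J\times\partial_j\omega,\partial_jJ\rangle\\&\le\|J\|_{L^{12/5}}\|\nabla\omega\|_{L^6}\|\nabla J\|_{L^{12/5}}\\&\lesssim\|J\|_{H^\gamma}\|\nabla J\|_{L^2}\|\nabla J\|_{H^\gamma}.\end{aligned}$$
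By Young's inequality,
$$\tfrac d{dt}\|\nabla J\|_{L^2}^2\lesssim\big(1+\|J\|_{H^\gamma}^2\big)\|\nabla J\|_{L^2}^2 .$$
Grönwall's inequality now bounds $\|\omega\|_{H^2}$ on bounded time intervals, so the solution is global. ∎
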